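\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Restricted extension of sparse partial edge colorings of complete graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Casselgren and Pham showed that a sparse partial edge coloring of a complete graph can be completed while avoiding sparse lists of forbidden colors. We give a short, self-contained proof of their theorem. The proof uses the optimal number of colors for every order of the graph, which also answers a question of theirs.

\section{Introduction}

An {\em $m$-edge precoloring} of a graph $G$ colors some of the edges of $G$ from $\{1,\dots,m\}$ so that adjacent edges get different colors. A proper edge coloring of $G$ {\em extends} the precoloring if it keeps these colors. A {\em list assignment} $L$ gives each edge $e$ a set $L(e)\subseteq\{1,\dots,m\}$ of forbidden colors, and a coloring or precoloring {\em avoids} $L$ if no edge has a color from its own list.

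For $K_{n,n}$, extending a precoloring with $n$ colors means completing a partial Latin square. Daykin and H\"aggkvist \cite{DH} conjectured that this is possible if no vertex or color is used more than $n/4$ times. Building on work of Chetwynd and H\"aggkvist \cite{CH}, Bartlett \cite{Bartlett} proved the statement with a smaller constant in place of $1/4$. For large $n$ the constant has since been raised to $0.231$ \cite{ABLP}.

The analogous conjecture on avoiding sparse lists is due to H\"aggkvist \cite{Ha}. It was confirmed by Andr\'en \cite{Andren} for even $n$ and by Andr\'en, Casselgren and \"Ohman \cite{ACO} for odd $n$. Andr\'en, Casselgren and Markstr\"om \cite{ACM} then treated a precoloring and a list assignment simultaneously, and Casselgren and Pham \cite{CP} carried their result over to complete graphs.

We use the sparsity conditions of \cite{CP}. An $m$-edge precoloring is {\em $\alpha$-dense} if
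\begin{itemize}
\item[(i)] no color is used more than $\alpha m$ times;
\item[(ii)] no vertex meets more than $\alpha m$ precolored edges.
\end{itemize}
A list assignment from $\{1,\dots,m\}$ is {\em $\beta$-sparse} if
\begin{itemize}
\item[(i)] no list has more than $\beta m$ colors;
\item[(ii)] no color lies in the lists of more than $\beta m$ edges at one vertex.
\end{itemize}

\begin{theorem}\label{main}
There exist $\alpha,\beta>0$ with the following property. Let $n\ge1$ and $m\in\{2n-1,2n\}$. Let $L$ be a $\beta$-sparse list assignment for $K_{2n}$ from $\{1,\dots,m\}$, and let $\varphi$ be an $\alpha$-dense $m$-edge precoloring of $K_{2n}$ that avoids $L$. Then some proper $m$-edge coloring of $K_{2n}$ extends $\varphi$ and avoids $L$.
\end{theorem}

The main theorem of \cite{CP} is the case where $m=2n-1$ for even $n$ and $m=2n$ for odd $n$. A complete graph of odd order can be enlarged by one vertex whose edges are uncolored and have empty lists, so Theorem \ref{main} gives the following.

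\begin{corollary}\label{cor}
There exist $\alpha,\beta>0$ with the following property. Let $p\geq2$, and let $t=p-1$ if $p$ is even and $t=p$ if $p$ is odd. If an $\alpha$-dense $t$-edge precoloring of $K_p$ avoids a $\beta$-sparse list assignment $L$ from $\{1,\dots,t\}$, then it extends to a proper $t$-edge coloring that avoids $L$.
\end{corollary}

Here $t$ is the chromatic index of $K_p$, so it cannot be lowered. For $p\equiv1,2\pmod 4$, the question whether this many colors suffice was left open in \cite{CP}.

The proof in \cite{CP} maintains a proper coloring of all of $K_{2n}$. It uses Br\`egman's permanent bound, five recoloring lemmas and a case analysis, and it imports several arguments from \cite{ACM,Bartlett}. We maintain a partial coloring that already respects $\varphi$ and $L$, and pad its color classes to perfect matchings with auxiliary edges. One recoloring lemma then suffices, and no estimates for individual colors have to be carried along.

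Several ideas are borrowed. Starting from a coloring with many $2$-colored $4$-cycles and repairing it locally goes back to \cite{CH,Bartlett}, and our starting coloring is a variant of the one used there. Random relabeling is used in \cite{ACO,ACM,CP}. Giving two opposite edges of a $4$-cycle the same color in order to swap on it is also the pattern of the recoloring lemmas in \cite{CP}. Our auxiliary edges are similar in spirit to the improper Latin squares of Jacobson and Matthews \cite{JM}, and we move them by the classical degree-preserving switch \cite{Hakimi}. Finally, we use an exponential potential in the manner of Erd\H os and Selfridge \cite{ES}, with a ``heaviest first'' rule as in the game of Dietz and Sleator \cite{DS}. No result from these papers is needed below.

\section{Terminology, notation and proof outline}

Put $N=2n$ and $V=V(K_N)$. For $v\in V$, let $\varphi(v)$ be the set of colors that $\varphi$ uses at $v$. We shall reduce to the case where $\varphi$ and $L$ use only the colors $1,\dots,N-1$.

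A {\em configuration} is a loopless multigraph on $V$, edge-colored with $1,\dots,N-1$ so that each color class is a perfect matching, whose edges are divided into two kinds.
\begin{itemize}
\item The {\em real} edges are distinct edges of $K_N$, and their colors avoid $L$. Each precolored edge $e$ is real and has color $\varphi(e)$.
\item The {\em ghost} edges are subject to no further condition. They may be parallel to each other or to real edges, and they have no lists.
\end{itemize}
An edge of $K_N$ that is not real is {\em blank}. Both $K_N$ and the configuration are $(N-1)$-regular, so
\begin{equation}\label{degree}
\text{every vertex $v$ meets equally many blank edges and ghost edges.}
\end{equation}
We denote this number by $d(v)$. Our goal is a configuration with no blank edges.

A {\em swap} exchanges the two colors on a $2$-colored $4$-cycle. A {\em switch} replaces two disjoint ghost edges $xx'$ and $yy'$ of the same color by ghost edges $xy$ and $x'y'$ of that color. Under both operations the color classes remain perfect matchings. A switch does not affect the real edges.

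The proof has four steps.
\begin{description}
\item[Step I.] Write down a coloring $h$ with many $2$-colored $4$-cycles.
\item[Step II.] Rename the colors of $h$ at random, and obtain a configuration that is close to $h$ at every vertex.
\item[Step III.] Show that two disjoint ghost edges can be given a common color by six swaps.
\item[Step IV.] Use switches to move a ghost edge onto a blank edge, and make it real. Repeat, keeping the configuration close to $h$ by means of a potential.
\end{description}

\section{Proof}

Put $\gamma=10^{-6}$. We prove Theorem \ref{main} with $\alpha=\beta=\gamma$ for all $N\ge N_0$, where $N_0$ is a sufficiently large absolute constant. The theorem then holds for all $N$ with $\alpha=\beta=\min\{\gamma,1/N_0\}$. Indeed, for $N<N_0$ no edge is precolored and all lists are empty, so any $1$-factorization of $K_N$ will do.

If $m=N$, erase the color $N$ from $\varphi$ and from all lists. Once the resulting problem has been solved with the colors $1,\dots,N-1$, we can put the color $N$ back on the edges that were precolored with it, since they form a matching. We may therefore assume that $\varphi$ and $L$ use only $1,\dots,N-1$, and that the four sparsity conditions hold with the bound $\gamma N$.

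All terms $o(1)$ and $O(1/N)$ below refer to $N\to\infty$ and are uniform in the other data.

\bigskip\noindent
{\bf Step I:} Let $r=\lceil N/8\rceil$, so that $N\le 8r\le N+6$. Identify $V$ with any $N$-element subset of
$$\Omega=\mathbb Z_r\times\{1,-1\}\times\mathbb Z_2^2 .$$
The last coordinate divides $\Omega$ into four {\em blocks} of size $2r$. Fix a linear order on $\mathbb Z_2^2$. For distinct $u=(\xi,\sigma,i)$ and $v=(\eta,\tau,j)$ with $i\le j$, define $h(uv)\in\Omega$ by
$$h(uv)=\begin{cases}
(\xi+\eta,\ \sigma\tau,\ 0) & \text{if } i=j,\\
(\sigma(\xi-\eta),\ \sigma\tau,\ i+j) & \text{if } i<j.
\end{cases}$$
Let $B$ be the set of the $r$ colors $(\theta,-1,0)$ with $\theta\in\mathbb Z_r$.

\begin{lemma}\label{base}
The coloring $h$ of the complete graph on $\Omega$ is proper. For each $b\in B$, every $u\in\Omega$ is joined to a unique vertex $b(u)$ by an edge of color $b$. If $u$ and $v$ lie in different blocks, then $h(b(u)b(v))=h(uv)$.
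\end{lemma}

\begin{proof}
Given one end of an edge, the third, second and first coordinates of its color determine, in this order, the corresponding coordinates of the other end. Hence $h$ is proper. For $b=(\theta,-1,0)$ we have $b(\xi,\sigma,i)=(\theta-\xi,-\sigma,i)$. This map preserves the blocks and leaves both $\sigma\tau$ and $\sigma(\xi-\eta)$ unchanged.
\end{proof}

\noindent
{\bf Step II:} We now rename the $8r$ colors as $1,\dots,8r$, and keep writing $h$ and $B$. An edge $uv$ of $K_N$ is a {\em conflict} if $h(uv)$ belongs to
$$L^+(uv)=L(uv)\cup\varphi(u)\cup\varphi(v)\cup\{N,\dots,8r\}.$$

\begin{lemma}\label{rename}
The colors can be renamed so that every vertex meets at most $10\gamma N$ conflicts.
\end{lemma}

\begin{proof}
Choose the renaming uniformly at random. Put $\ell=3.1\gamma N$ and $t=\lceil10\gamma N\rceil$, and note that $|L^+(uv)|\le3\gamma N+7\le\ell$. Any $t$ edges at a vertex $v$ lie in different color classes, so their colors form a uniformly random sequence of $t$ distinct elements of $\{1,\dots,8r\}$. The probability that $v$ meets at least $t$ conflicts is therefore at most
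$$\binom{N-1}{t}\frac{\ell^{\,t}}{8r(8r-1)\cdots(8r-t+1)}\le\frac{\ell^{\,t}}{t!}\le\Big(\frac{3\ell}{t}\Big)^t\le0.93^{\,t}<\frac1N .$$
A union bound over $v$ finishes the proof.
\end{proof}

Fix such a renaming. Color the precolored edges by $\varphi$, color all other non-conflict edges of $K_N$ by $h$, and call these edges real. By the definition of $L^+$, this partial coloring is proper, avoids $L$ and uses only $1,\dots,N-1$. Since $N$ is even, each color is missing at an even number of vertices. Pair up these vertices by ghost edges of that color. The result is our {\em initial configuration}.

In any configuration, call an edge of $K_N$ {\em disturbed} if it is blank, or precolored, or real with a color different from its color under $h$. Let $s(v)$ be the number of disturbed edges at $v$. The initial configuration satisfies
\begin{equation}\label{start}
d(v)\le10\gamma N\quad\text{and}\quad s(v)\le11\gamma N\qquad\text{for all } v\in V.
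\end{equation}

\medskip\noindent
{\bf Step III:} This step contains the only recoloring that we need. The weights in the lemma will be chosen in Step IV.

\begin{lemma}\label{recolor}
Consider a configuration with $s(v)\le N/200$ for all $v$. Let $S$ consist of one ghost edge or of two disjoint ghost edges, let $e\in E(K_N)$, and let the vertices have positive weights $w(v)$ with sum $W$. Then we can recolor some edges so as to obtain a configuration in which
\begin{itemize}
\item[(a)] the edges of $S$ have a common color $b\notin L(e)$;
\item[(b)] every vertex meets at most three recolored edges;
\item[(c)] the vertices that meet a recolored edge, other than the ends of the edges in $S$, have total weight at most $100W/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S=\{x_1x_2\}$ or $S=\{x_1x_2,x_3x_4\}$, and let $c_i$ be the color of the edge of $S$ at $x_i$.

\medskip\noindent
{\em The random choices.} Choose $b\in B$ uniformly at random. For $z_1\in V$, let $z_2$ be its neighbor along the edge of color $c_1$ in the configuration. Denote this edge, which may be real or ghost, by $f_1=f_2$. Choose $z_1$ uniformly among the vertices for which $z_1$ is outside the block of $x_1$ and $z_2$ is outside the block of $x_2$. There are at least $N-4r\ge N/2-3$ such vertices. If $|S|=2$, choose $z_3,z_4$ and $f_3=f_4$ in the same way, using $x_3,x_4$ and $c_3$. All these choices are independent. Thus $b$ takes each value with probability at most $8/N$, and each $z_i$ takes each value with probability at most $(2+o(1))/N$.

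Put $a_i=h(x_iz_i)$. By Lemma \ref{base}, the consecutive edges of the $4$-cycle
$$Q_i=x_i\,z_i\,b(z_i)\,b(x_i)\,x_i$$
have colors $a_i,b,a_i,b$ under $h$.

\medskip\noindent
{\em The swaps.} Suppose that the $Q_i$ are vertex-disjoint, lie in $K_N$ and have no disturbed edge. Then they have the same colors in the configuration as under $h$. Swap on each $Q_i$. Now $x_1z_1$ and $x_2z_2$ have color $b$, while $f_1$ and the ghost edge $x_1x_2$ have color $c_1$. Swap on the $4$-cycle formed by these four edges. If $|S|=2$, do the same for $x_3x_4$. The final colors are
\begin{center}
\begin{tabular}{ll}
$c_i$ & on $x_iz_i$,\\
$a_i$ & on $x_ib(x_i)$ and $z_ib(z_i)$,\\
$b$ & on $b(x_i)b(z_i)$, on $f_i$ and on the edges of $S$.
\end{tabular}
\end{center}
Only vertices of the $Q_i$ meet recolored edges, and (b) holds. We obtain a configuration satisfying (a), provided that no $f_i$ is precolored, no real edge receives a color from its list, and $b\notin L(e)$. It remains to show that, with positive probability, all these requirements hold together with (c).

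\medskip\noindent
{\em The estimates.} We use two observations. For fixed $b$, each of $z_i$, $b(z_i)$ and $a_i$ determines $z_i$. For fixed $z_i$, each of $b(x_i)$ and $b(z_i)$ determines $b$.

The at most eight vertices $x_i,z_i$ are distinct with probability $1-O(1/N)$. Given these vertices, the probability that $b$ maps one of them to one of them, or into the set $\Omega\setminus V$ of size at most $6$, is $O(1/N)$. Since $u\mapsto b(u)$ is a bijection, the $Q_i$ are vertex-disjoint and lie in $K_N$ with probability $1-O(1/N)$.

The table lists the other bad events for one index $i$. An event that refers to a ghost edge, or to a pair not contained in $V$, is understood not to occur. In each row we fix one of $b,z_i$ and bound the number of values of the other for which the event occurs. Each bound follows from the two observations and either the hypothesis on $s$ or one of the sparsity conditions.
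\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c}
event & varying & number of values at most\\ \hline
$x_iz_i$ is disturbed & $z_i$ & $N/200$\\
$b(x_i)b(z_i)$ is disturbed & $z_i$ & $N/200$\\
$f_i$ is precolored & $z_i$ & $2\gamma N$\\
$c_i\in L(x_iz_i)$ & $z_i$ & $\gamma N$\\
$a_i\in L(x_ib(x_i))$ & $z_i$ & $\gamma N$\\
$b\in L(b(x_i)b(z_i))$ & $z_i$ & $\gamma N$\\ \hline
$x_ib(x_i)$ is disturbed & $b$ & $N/200$\\
$z_ib(z_i)$ is disturbed & $b$ & $N/200$\\
$a_i\in L(z_ib(z_i))$ & $b$ & $\gamma N$\\
$b\in L(f_i)$ & $b$ & $\gamma N$\\
$b\in L(e)$ & $b$ & $\gamma N$
\end{tabular}
\end{center}
There are at most four indices, so the probability that one of these events occurs is at most
$$4\Big((2+o(1))\big(\tfrac1{100}+5\gamma\big)+8\big(\tfrac1{100}+3\gamma\big)\Big)<0.41 .$$

Finally, put $w=0$ on $\Omega\setminus V$. By the same two observations, the expected value of
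$$\sum_i\big(w(z_i)+w(b(z_i))+w(b(x_i))\big)$$
is at most $4(2+2+8+o(1))W/N$. By Markov's inequality, this sum exceeds $100W/N$ with probability less than $0.49$. The total probability of failure is at most $0.9+O(1/N)<1$.
\end{proof}

\noindent
{\bf Step IV:} Define the {\em weights} and the {\em potential} of a configuration by
$$w(v)=2^{\,d(v)+s(v)/100},\qquad \Phi=\sum_{v\in V}w(v).$$
Filling a blank edge at $v$ halves $w(v)$, whereas recoloring a few edges at $v$ raises $w(v)$ only slightly.

\begin{lemma}\label{fill}
Suppose that a configuration with potential $\Phi$ has a blank edge and satisfies $s(v)\le N/200-3$ for all $v$. Then there is a configuration with one blank edge fewer and potential at most $(1+5/N)\Phi$.
\end{lemma}

\begin{proof}
Throughout, $w$ denotes the weights of the given configuration. Among the vertices with $d(x)>0$, choose $x$ with $w(x)$ largest, and let $xy$ be a blank edge. By \eqref{degree}, both $x$ and $y$ meet ghost edges. We create a ghost edge $xy$ whose color is not in $L(xy)$. To do so we apply Lemma \ref{recolor} at most twice, each time with the weights $w$ and with $e=xy$. By part (b) of that lemma, its hypothesis on $s$ still holds after the first application.

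\medskip\noindent
{\bf Case 1.} {\em There is a ghost edge $xy$.} Apply Lemma \ref{recolor} to this edge.

\medskip\noindent
{\bf Case 2.} {\em There are disjoint ghost edges $xx'$ and $yy'$.} Apply Lemma \ref{recolor} to them, and switch them to $xy$ and $x'y'$.

\medskip\noindent
{\bf Case 3.} {\em Neither of the above holds.} Then all ghost edges at $x$ or $y$ have the same other end $u\notin\{x,y\}$. The blank edge $xy$ misses $u$, so there are more than $d(u)$ blank edges. By \eqref{degree} there are equally many ghost edges, and hence some ghost edge $pq$ misses $u$. It then misses $x$ and $y$ as well. Apply Lemma \ref{recolor} to a ghost edge $xu$ and to $pq$, and switch them to $xp$ and $uq$. Now $xp$ and $yu$ are disjoint ghost edges, and we continue as in Case 2.

\medskip
In all cases we finish by declaring the ghost edge $xy$ real. This removes one blank edge, lowers $d(x)$ by one, and increases no value of $d$ or $s$.

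Let $k(v)\in\{0,1,2\}$ be the number of applications of Lemma \ref{recolor} in which $v$ met a recolored edge. In each application the edges of $S$ have at most four ends. Each end $v$ has $d(v)>0$ by \eqref{degree}, so $w(v)\le w(x)$. Together with part (c), this gives
$$\sum_v k(v)w(v)\le 8w(x)+200\Phi/N .$$
By part (b), the new weight of a vertex $v$ is at most
$$2^{3k(v)/100}\,w(v)\le\big(1+k(v)/40\big)w(v),$$
and the new weight of $x$ is at most half of this bound. The new potential is therefore at most
$$\Phi+\frac1{40}\Big(8w(x)+\frac{200\Phi}{N}\Big)-\frac{w(x)}2\le\Big(1+\frac5N\Big)\Phi .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{start}, the initial configuration has at most $5\gamma N^2$ blank edges and potential at most $N2^{11\gamma N}$. Apply Lemma \ref{fill} repeatedly. After any number $j\ge0$ of applications we have $j\le5\gamma N^2$, and so
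$$\Phi\le N2^{11\gamma N}(1+5/N)^j\le N2^{11\gamma N}\exp(25\gamma N)\le2^{49\gamma N}.$$
Since $2^{s(v)/100}\le\Phi$, every vertex satisfies
$$s(v)\le4900\gamma N=0.0049N\le N/200-3 .$$
Hence Lemma \ref{fill} can be applied again as long as a blank edge remains. We end with a configuration that has no blank edges. This is a proper $(N-1)$-edge coloring of $K_N$ that extends $\varphi$ and avoids $L$.
\end{proof}

\end{document}
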